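\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\F}{{\mathcal F}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent{\em #1}}

\title[Column and row spaces for all exponents]
{The spaces $\big(C_{p_0}[L_{p_0}(M)],\;R_{p_1}[L_{p_1}(M)]\big)_\theta$
for all exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute isometrically the complex interpolation space between
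$C_{p_0}[L_{p_0}(M)]$ and $R_{p_1}[L_{p_1}(M)]$ for all
$0<p_0,p_1\le\infty$. The formula follows from an interpolation theorem,
with an optimal range of exponents, for the mixed quasi-norms of an
inclusion of von Neumann algebras.
\end{abstract}

\maketitle

Let $M$ be a von Neumann algebra and let $L_p(M)$, $0<p\le\infty$, be its
Haagerup spaces \cite{terp}. The column space $C^n_p[L_p(M)]$ and the row
space $R^n_p[L_p(M)]$ are the vector space $L_p(M)^n$ with the respective
quasi-norms
$$\big\|\big(\sum_kx_k^*x_k\big)^{1/2}\big\|_p\quad\text{and}\quad
\big\|\big(\sum_kx_kx_k^*\big)^{1/2}\big\|_p .$$
Pisier \cite{pis-proj} computed the complex interpolation norm between them
for $p=\infty$ and semifinite $M$, and Haagerup \cite{haag} removed the
semifiniteness for $\theta=1/2$. Xu \cite{xu} then treated every $M$ and
every $1\le p\le\infty$. His norm is an infimum over factorizations
$x_k=ay_kb$ through $L_2(M)$ when $p\le2$, and a supremum of $L_2$-norms of
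$ax_kb$ when $p\ge2$.

Junge and Parcet \cite{jp} placed these formulas in two families of Banach
spaces attached to an inclusion $N\subset M$: the amalgamated spaces,
defined by infima, and the conditional spaces, defined by suprema. They
proved that each family is an interpolation scale. This allows a column
space and a row space with different exponents $p_0,p_1\ge1$ lying on the
same side of $2$. In this note we allow arbitrary $p_0,p_1>0$. More
generally, we embed the two families in a single scale of quasi-normed
spaces and find the exact extent of that scale.

Throughout, $0<\theta<1$, $S=\{0\le\Re z\le1\}$ and
$\partial_j=\{\Re z=j\}$ for $j=0,1$. Given two quasi-norms $\|\;\|_0$ and
$\|\;\|_1$ on a vector space $X$, put
$$\|x\|_{[\theta]}=\inf\Big\{\max_{j}\sup_{z\in\partial_j}\|f(z)\|_j\;:\;
f(\theta)=x\Big\}.$$
Here $f$ runs over the finite sums $\sum f_kx_k$ with $x_k\in X$ and with
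scalar functions $f_k$ that are bounded and continuous on $S$ and analytic
inside. The interpolation space is the completion of $X$ for
$\|\;\|_{[\theta]}$. With $X$ the intersection of a couple, this is the
usual definition for quasi-Banach spaces (see \cite{gyz}). It gives
Calder\'on's space whenever $X$ is dense in the intersection of a Banach
couple \cite{staf}.

Unless otherwise stated, $M$ carries a normal faithful state $\varphi$, with
density $D\in L_1(M)$. As in \cite{kos}, the $L_p$-spaces are made
compatible by embedding $L_q(M)$ into $L_p(M)$, $p\le q$, through
$x\mapsto D^rxD^r$, where $2r=1/p-1/q$.

\begin{thm}\label{main}
Let $0<p_0,p_1\le\infty$ and put
$$\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1},\qquad
\frac1u=\theta\,\Big|\frac12-\frac1{p_1}\Big|,\qquad
\frac1v=(1-\theta)\Big|\frac12-\frac1{p_0}\Big| .$$
Then $(C^n_{p_0}[L_{p_0}(M)],\,R^n_{p_1}[L_{p_1}(M)])_\theta$ is $L_p(M)^n$
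with the following quasi-norm, in which $a\in L_u(M)$ and $b\in L_v(M)$.
\begin{enumerate}[{\rm i)}]
\item If $p_0,p_1\le2$, then
$$\|x\|=\inf\Big\{\|a\|_u\,\big(\sum_k\|y_k\|_2^2\big)^{1/2}\,\|b\|_v\;:\;
x_k=ay_kb\Big\}.$$
\item If $p_0,p_1\ge2$, then
$$\|x\|=\sup\Big\{\big(\sum_k\|ax_kb\|_2^2\big)^{1/2}\;:\;
\|a\|_u\le1,\ \|b\|_v\le1\Big\}.$$
\item If $p_0\le2\le p_1$ and $1/r=1/2-1/u$, then
$$\|x\|=\inf\big\{\|y\|_{R^n_r[L_r(M)]}\,\|b\|_v\;:\;x_k=y_kb\big\}.$$
\item If $p_1\le2\le p_0$ and $1/r=1/2-1/v$, then
$$\|x\|=\inf\big\{\|a\|_u\,\|y\|_{C^n_r[L_r(M)]}\;:\;x_k=ay_k\big\}.$$
\end{enumerate}
When $p_0=p_1$, no state is needed and $M$ may be any von Neumann algebra.
\end{thm}

Xu's theorem is the case $p_0=p_1\ge1$. If $p_0,p_1<\infty$, the result
passes at once to infinite sequences, because truncations are contractive
and converge in both spaces.

We turn to the general statement. Let $N\subset M$ be a von Neumann
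subalgebra with a normal $\varphi$-preserving conditional expectation $E$.
Then $L_p(N)\subset L_p(M)$ isometrically and $D\in L_1(N)$; see \cite{jx}.
For $s,s'\ge0$ and $y\in L_r(M)$, set $1/q=s+1/r+s'$ and
$$[y]_{s,s'}=\sup\big\{\|cyd\|_q\;:\;\|c\|_{L_{1/s}(N)}\le1,\
\|d\|_{L_{1/s'}(N)}\le1\big\}.$$
For real $\al,\be$, with positive and negative parts $\al_\pm,\be_\pm$, and
for $x\in L_p(M)$ with $1/p\ge\al_-+\be_-$, set
$$\|x\|_{\al,\be}=\inf\big\{\|a\|_{L_{1/\al_-}(N)}\,[y]_{\al_+,\be_+}\,
\|b\|_{L_{1/\be_-}(N)}\;:\;x=ayb\big\},$$
where $y\in L_r(M)$ and $1/r=1/p-\al_--\be_-$. Thus on each side a negative
parameter calls for an infimum and a positive one for a supremum. To compare
these expressions we transfer them to $M$. For $\om=(\al,\be,\la,\la')$ with
$\la\ge\al_-$ and $\la'\ge\be_-$, define
$$\|x\|_\om=\|D^\la xD^{\la'}\|_{\al,\be},\qquad x\in M .$$
This is a quasi-norm dominated by the operator norm. Let
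$$\Omega=\big\{(\al,\be,\la,\la')\;:\;\la,\la'\ge0,\quad
-\la\le\al\le\tfrac12,\quad-\la'\le\be\le\tfrac12\big\}.$$

\begin{thm}\label{gen}
Let $\om_0,\om_1\in\Omega$ and $\om=(1-\theta)\om_0+\theta\om_1$. Then the
interpolation quasi-norm between $\|\;\|_{\om_0}$ and $\|\;\|_{\om_1}$
satisfies
$$\|x\|_{[\theta]}=\|x\|_\om,\qquad x\in M .$$
\end{thm}

The lower bounds on $\al,\be$ in $\Omega$ are those required by the
definition. The upper bounds cannot be relaxed, even if one asks only for
equivalent quasi-norms.

\begin{prop}\label{sharp}
Let $\om_j=(\al_j,\be_j,\la_j,\la_j')$ be such that $\|\;\|_{\om_j}$ is
defined, and suppose that $\al_0<1/2<\al_1$. There is $c>0$ such that for
every $n$ the inclusion
$\mathbb M_n\otimes1\subset\mathbb M_n\otimes\mathbb M_n$, with its
normalized trace, contains an element $x\ne0$ with
$\|x\|_{[\theta]}\ge n^c\|x\|_\om$. The same holds if $\be_0<1/2<\be_1$.
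\end{prop}

The ordinary $L_p$-norms correspond to $\al=\be=0$. Hence $\Omega$ is the
largest set of parameters that contains them and on which Theorem~\ref{gen}
is true. We leave aside couples with both $\al_0$ and $\al_1$ at least
$1/2$, or both $\be_0$ and $\be_1$ at least $1/2$, that are not in $\Omega$.

The symmetric case deserves a separate statement. For $0<p,q\le\infty$, let
$L_p^q(N\subset M)$ be the completion of $M$ for $\|\;\|_\om$, where
$\al=\be=\frac12(\frac1q-\frac1p)$ and $\la=\la'=\frac1{2p}$. Up to
normalization, these spaces include $L_p(N;\ell_q^n)$ and $S_p^m[S_q^n]$.

\begin{cor}\label{sym}
Let $0<p_j,q_j\le\infty$ with $1/q_j-1/p_j\le1$. Then isometrically
$$\big(L_{p_0}^{q_0}(N\subset M),\;L_{p_1}^{q_1}(N\subset M)\big)_\theta
=L_p^q(N\subset M),$$
where $\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1}$ and
$\frac1q=\frac{1-\theta}{q_0}+\frac\theta{q_1}$. The bound $1$ cannot be
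increased.
\end{cor}

Some comments on operator spaces are in order. For injective $M$ and
$p_0,p_1\ge1$, the space of Theorem~\ref{main} is Pisier's $L_p[M;C_q^n]$
with $\frac1q=\frac{1-\theta}{p_0}+\frac\theta{p_1'}$, where $p_1'$ is
conjugate to $p_1$ (see \cite{pis-ast}). The formulas of \cite{xu} cover $q$
between $p$ and $p'$, and parts iii) and iv) supply the other values. For
general $M$ and Banach exponents, spaces of this kind are defined by module
tensor products in \cite{jp-mau}.

\medskip\noindent{\bf Remark.}
The following cases of Theorem~\ref{gen} were known. On the common domain
$M$, Theorems A, B and 4.6 of \cite{jp} concern Banach exponents,
$|\al_j|,|\be_j|\le1/2$, and four parameters $\al_j,\be_j$ of one sign. For
symmetric Banach spaces see also \cite{jp-mau,gjl}. In the quasi-Banach
range, Gu, Yin and Zhang \cite{gyz} treated the spaces $L_p(M)$ themselves,
and Randrianantoanina \cite{ran} treated conditioned column spaces over
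semifinite algebras, up to equivalence of quasi-norms. Kochanowski, Fawzi
and Rouz\'e \cite{kfr} recently studied the quasi-norms of $S_p^m[S_q^n]$
for $|1/q-1/p|\le1$. They met the threshold $1/q-1/p=1$ in a different
question, the value of the quasi-norm on block diagonal matrices.

\medskip

We now prepare the proofs. Duality, on which \cite{xu,jp} rely, is not
available for $p<1$. We replace it by a noncommutative Schur test,
Lemma~\ref{schur}. Haagerup's reduction theorem will not be needed.

Write $\s_t=D^{it}\cdot D^{-it}$, and let $\RR=M\rtimes_\s\mathbb R$ with
its canonical trace $\tau$. For $\Re\zeta\ge0$, the elements of
$L_{1/\Re\zeta}(M)D^{i\Im\zeta}$ are said to have \emph{degree} $\zeta$.
Degrees add under multiplication. For $x$ of degree $\zeta$ we write simply
$\|x\|$ for the quasi-norm of $|x|$ in $L_{1/\Re\zeta}(M)$. Then
$\|xy\|\le\|x\|\,\|y\|$, and by \cite[Lemma 4.8]{fk} the singular numbers in
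$\RR$ are
\begin{equation}\label{mu}
\mu_u(x)=u^{-\Re\zeta}\|x\|,\qquad u>0 .
\end{equation}
A \emph{density} is a positive element of $L_1$ of trace one. Its powers
$h^\zeta$ are taken to vanish on $\ker h$, also when $\Re\zeta=0$. The
definition of $[y]_{s,s'}$ makes sense for complex degrees, and
$[D^{it}yD^{it'}]_{s,s'}=[y]_{s,s'}$. We use the following standard facts
\cite{terp,jx,ju}, in which $P$ is $M$ or $N$.

\begin{enumerate}[{\rm (a)}]
\item Powers of a faithful density $\phi\in L_1(P)$ can be cancelled from
equations. If $\eta,\eta'\ge0$ and $\eta+\eta'>0$, then
$\phi^\eta P\phi^{\eta'}$ is dense in $L_{1/(\eta+\eta')}(P)$.
\item If $x_l\to x$ boundedly and $*$-strongly in $M$, and $y\in L_p(M)$
with $p<\infty$, then $x_ly\to xy$ and $yx_l\to yx$ in $L_p(M)$.
\item If $a,b\in L_p(P)$ and $aa^*\le bb^*$, then $a=bk$ for a contraction
$k\in P$. In particular, given $a,h\in L_p(P)$ and $\e>0$, the element
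$\hat a=(aa^*+\e^2hh^*)^{1/2}$ satisfies $a=\hat ak$ and $h=\hat ag$, with
$k,g\in P$, $\|k\|\le1$ and $\|g\|\le1/\e$. Moreover $\|\hat a\|\to\|a\|$ as
$\e\to0$.
\item If $g\in P$ and $\delta>0$, then $v=(|g|+\delta)^{-1}$ is invertible
in $P$ and $\|gv\|\le1$. As $\delta\to0$, $v^{-1}$ tends in norm to $|g|$,
which is $g$ multiplied on the left by a contraction of $P$.
\end{enumerate}
Taking adjoints gives right-hand versions of (c) and (d), whose outputs we
mark with primes.

Clearly $[y]_{s,s'}\le\|y\|$, and $[y]_{s,s'}$ does not increase when $y$ is
multiplied by contractions of $N$. The functional $\|\;\|_{\al,\be}$
dominates $\|D^{\al_+}xD^{\be_+}\|$. It satisfies the $r$-triangle inequality
with $1/r=e_1+e_2+e_3$, where
$$e_1=\max(\al_-,\tfrac12),\quad e_2=\max(\tfrac1p+\al+\be,1),\quad
e_3=\max(\be_-,\tfrac12).$$
Indeed, normalize factorizations $x_i=a_iy_ib_i$ so that
$\|a_i\|^{1/e_1}=[y_i]_{\al_+,\be_+}^{1/e_2}=\|b_i\|^{1/e_3}$. By (c),
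$x_1+x_2=a(\sum k_iy_ik_i')b$ with $a=(\sum a_ia_i^*)^{1/2}$,
$b=(\sum b_i^*b_i)^{1/2}$ and contractions $k_i,k_i'\in N$. The quantities
$\|a\|^{1/e_1}$, $[\sum k_iy_ik_i']_{\al_+,\be_+}^{1/e_2}$ and
$\|b\|^{1/e_3}$ are bounded by the corresponding sums over $i$, which gives
the claim.

For real parameters $\nu_0,\nu_1$ we always write
$\nu(z)=(1-z)\nu_0+z\nu_1$ and $\nu=\nu(\theta)$. Let $\F(M)$ be the algebra
of bounded norm-continuous functions $S\to M$ that are analytic inside $S$.
After multiplication by $e^{\e(z-\theta)^2}$, such a function vanishes at
infinity. It then has relatively compact range and is a uniform limit of
finite sums. We may therefore use $\F(M)$ to compute $\|\;\|_{[\theta]}$,
and assume vanishing at infinity when convenient. We denote by $H^\infty(M)$
the bounded analytic functions on the open strip. Each of them takes its
values in a subalgebra with separable predual, so it has $*$-strong boundary
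values almost everywhere.

Finally, let $\Gamma_l(t)=\sqrt{l/\pi}\,e^{-lt^2}$ and
$x^{(l)}=\int\Gamma_l(t)\s_t(x)\,dt$ for $x\in M$. Since
$\s_\zeta(x^{(l)})=\int\Gamma_l(t-\zeta)\s_t(x)\,dt$, we have
\begin{equation}\label{twist}
z\mapsto\s_{i\nu(z)}\big(f(z)^{(l)}\big)\ \text{ belongs to }\F(M)
\quad\text{for all } f\in\F(M).
\end{equation}
If $\eta+\eta'>0$, then by (b) $D^\eta x^{(l)}D^{\eta'}\to D^\eta xD^{\eta'}$,
uniformly for $x$ in a norm-compact set.

The first lemma is a three lines theorem (compare \cite{gyz}).

\begin{lem}\label{three}
Let
$G(z)=g_0(z)h_1^{\nu^1(z)}g_1(z)\cdots h_m^{\nu^m(z)}g_m(z)$,
where $g_k\in H^\infty(M)$, the $h_k$ are densities, and
$\nu^k_0,\nu^k_1\ge0$. If $\|G(z)\|\le C_j$ almost everywhere on
$\partial_j$, then $\|G(\theta)\|\le C_0^{1-\theta}C_1^\theta$.
\end{lem}

\begin{proof}
We may assume that $C_0=C_1=1$ and $G(\theta)\ne0$. The degree of $G(z)$ is
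$\nu(z)=\sum_k\nu^k(z)$. If $\nu=0$, then $G\in H^\infty(M)$ and the result
is classical, so let $\nu>0$.

Define $G_l\in H^\infty(\RR)$ by replacing each $h_k$ with
$h_k1_{[0,l]}(h_k)$. Since $\tau(1_{(l,\infty)}(h_k))=1/l$, the support of
$G(z)-G_l(z)$ has trace at most $\e_l=m/l$. Thus
\begin{equation}\label{rank}
\mu_{u+\e_l}(G_l(z))\le\mu_u(G(z)),\qquad
\mu_{u+\e_l}(G(z))\le\mu_u(G_l(z)).
\end{equation}
Moreover $\mu_u(G_l(z))\le Cu^{-C}$ for $0<u\le1$, with $C$ independent of
$l$ and $z$.

Let $G_l(\theta)=v|G_l(\theta)|$ be the polar decomposition, and let $e$ be
the spectral projection of $|G_l(\theta)|$ for the interval
$(\|G(\theta)\|,\infty)$. By \eqref{mu} and \eqref{rank}, $T=\tau(e)$
satisfies $|T-1|\le\e_l$. The function $H=ev^*G_le$ takes values in the
finite algebra $e\RR e$. Jensen's inequality for the Fuglede--Kadison
determinant \cite{arv,lab} states that
$\tau(\log|H(\theta)|)\le\int\tau(\log|H(z)|)\,dP_\theta(z)$, where
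$P_\theta$ is the harmonic measure on $\partial S$. Hence
$$\int_0^T\log\mu_u(G_l(\theta))\,du\le
\int_{\partial S}\int_0^T\log\mu_u(G_l(z))\,du\,dP_\theta(z).$$
Let $l\to\infty$. By \eqref{mu} and \eqref{rank}, the lower limit of the
left side is at least $\log\|G(\theta)\|+\nu$. On the right side the
interval $(0,\e_l)$ contributes at most $o(1)$, so the upper limit is at
most $(1-\theta)\nu_0+\theta\nu_1=\nu$.
\end{proof}

The next lemma turns the formal expression $\phi^{-s(z)}\rho^{s(z)}k$ into a
function with values in $M$. It is an explicit version of Bergh's argument
comparing the two complex methods \cite{bergh}.

\begin{lem}\label{smooth}
Let $s_0,s_1\in[0,1/2]$ and let $\phi,\rho\in L_1(M)$ be densities, with
$\phi$ faithful. Suppose that $\phi^sU=\rho^sk$, where $U,k\in M$ and
$\|k\|\le1$. For every $\e>0$ there is $f\in\F(M)$ with $f(\theta)=U$ and
$$\|c\phi^{s_j}f(z)\|\le(1+\e)\sup_{t\in\mathbb R}\|c\phi^{it}\rho^{s_j}\|
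+\e\|c\phi^{s_j}\|,\qquad c\in M,\ z\in\partial_j .$$
In particular, if $U\in M$ and $\|\phi^sU\|<1$, there is $f\in\F(M)$ with
$f(\theta)=U$ and $\|\phi^{s_j}f(z)\|\le1$ on $\partial_j$.
\end{lem}

\begin{proof}
If $s_0=s_1$, take $f$ constant. Otherwise $0<s<1/2$. The elements
$u_t=\phi^{-it}\rho^{it}$ form a strongly continuous family of contractions
in $M$. Put
$$F(\zeta)=U+(\zeta-s)\int_{\mathbb R}\Gamma_l(t+i\zeta)\,
\frac{u_tk-U}{it-s}\,dt .$$
This $M$-valued function is entire and $F(s)=U$. It is bounded on vertical
strips because $|\zeta-s|/|it-s|\le1+|\zeta-it|/s$.

The $L_2(M)$-valued function $\xi(\zeta)=\phi^{1/2-\zeta}\rho^\zeta k$ is
bounded and continuous for $0\le\Re\zeta\le1/2$ and analytic inside. It
satisfies $\xi(it)=\phi^{1/2}u_tk$ and $\xi(s)=\phi^{1/2}U$. Multiply the
formula for $F$ by $\phi^{1/2}$ and shift the line of integration. For
$\Re\zeta=s_j$ this gives
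$$\phi^{1/2}F(\zeta)=\int\Gamma_l(t)\big[(1-r_t)\xi(\zeta+it)+r_t\xi(s)\big]
\,dt,\qquad r_t=\frac{it}{\zeta+it-s}.$$
After cancelling $\phi^{1/2-s_j}$ we obtain, in the Banach space
$L_{1/s_j}(M)$ (weak$^*$ if $s_j=0$),
$$\phi^{s_j}F(\zeta)=\int\Gamma_l(t)\big[(1-r_t)\,u_{t+\Im\zeta}\,
\rho^{s_j}k+r_t\phi^{s_j}U\big]\,dt .$$
Since $|r_t|\le|t|/|s_j-s|$ and $\int|t|\Gamma_l(t)\,dt\to0$, the function
$f(z)=F(s(z))$ works for large $l$. For the last assertion, use the polar
decomposition of $\phi^sU$ and take $c=1$.
\end{proof}

We shall need two inequalities. The first is of Peierls--Bogoliubov type.
The second is a form of the data processing inequality (cf.\ \cite{jen}),
and it is the essential use of the bound $1/2$.

\begin{lem}\label{ineq}
Let $\rho\in L_1(M)$ be a density.
\begin{enumerate}[{\rm i)}]
\item For $0<q<\infty$ and $h=h^*\in M$ we have
$\|e^h\rho^{1/q}\|\ge\exp\tr(h\rho)$.
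\item Let $\phi\in L_1(N)$ be a faithful density with $E\rho\le K\phi$. Then
$\|c\rho^s\|\le K^s\|c\phi^s\|$ for all $c\in N$ and $0\le s\le1/2$.
\end{enumerate}
\end{lem}

\begin{proof}
i) If $q\ge1$, H\"older's inequality gives
$\tr(e^h\rho)\le\|e^h\rho^{1/q}\|$. If $q<1$, Lemma~\ref{three} applied to
$e^{zh}\rho^{z/q}$ at the point $q$ gives
$\tr(e^{qh}\rho)\le\|e^h\rho^{1/q}\|^q$. In both cases we conclude by the
scalar Jensen inequality.

ii) The case $s=0$ is trivial, and the case $s=1/2$ follows from
$\tr(c^*c\rho)=\tr(c^*c\,E\rho)$. Otherwise let $\|c\phi^s\|<1$. The adjoint
form of Lemma~\ref{smooth}, applied in $N$, gives $f\in\F(N)$ with $f(2s)=c$
and $\|f(z)\phi^{j/2}\|\le1$ on $\partial_j$. Apply Lemma~\ref{three} to
$f(z)\rho^{z/2}$ at the point $2s$.
\end{proof}

Here is the key lemma. Its commutative prototype is Gagliardo's converse to
the Schur test \cite{gag}. The supremum defining $[y]_{s,s'}$ need not be
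attained, so we optimize only among larger weights, in the manner of the
ordering principle of Brezis and Browder \cite{bb}.

\begin{lem}\label{schur}
Let $s,s'\in[0,1/2]$, let $y$ have degree $w\ge0$, and let $K>1$. There are
faithful densities $\phi,\psi\in L_1(N)$ and densities
$\rho,\rho'\in L_1(M)$ such that
$$E\rho\le K\phi,\qquad E\rho'\le K\psi,$$
and with the following property. Whenever $r,r'\ge0$ and
$r+r'\le s+w+s'$, there is $m$ of degree $s+w+s'-r-r'$ with
$$\phi^sy\,\psi^{s'}=\rho^r\,m\,\rho'^{\,r'},\qquad\|m\|\le[y]_{s,s'} .$$
\end{lem}

\begin{proof}
We may assume that $y\ne0$ and $1/q=s+w+s'>0$. Suppose first that $s,s'>0$.
On $L_{1/s}(N)\times L_{1/s'}(N)$, write $(c,d)\preceq(c',d')$ if
$c^*c\le c'^*c'$ and $dd^*\le d'd'^*$. By (c), the quantities $\|c\|$,
$\|d\|$ and $\|cyd\|$ are increasing for this preorder, and they do not
change when $(c,d)$ is replaced by $(|c|,|d^*|)$. Let
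$$J(c,d)=\frac{\|cyd\|}{(\|c\|\,\|d\|)^K}\le\|y\|\,(\|c\|\,\|d\|)^{1-K}.$$
Start with $(c_0,d_0)=(D^s,D^{s'})$, for which $J>0$. Choose inductively
pairs of positive elements $(c_l,d_l)\succeq(c_{l-1},d_{l-1})$ such that
$J(c_l,d_l)\ge J(c_{l-1},d_{l-1})$ and
$$J(c_l,d_l)\ge\sup\{J(c',d'):(c',d')\succeq(c_{l-1},d_{l-1})\}-1/l .$$
The norms $\|c_l\|,\|d_l\|$ are at least $1$, and they are bounded because
$K>1$. So the increasing sequences $c_l^2$ and $d_l^2$ converge in the norms
of $L_{1/2s}(N)$ and $L_{1/2s'}(N)$, say to $c^2$ and $d^2$ with $c,d\ge0$.
By monotonicity of the numerator, $J(c,d)\ge\lim_lJ(c_l,d_l)$. Therefore
\begin{equation}\label{max}
J(c',d')\le J(c,d)\quad\text{whenever }(c',d')\succeq(c,d).
\end{equation}

Put $\phi=(c/\|c\|)^{1/s}$ and $\psi=(d/\|d\|)^{1/s'}$. These densities are
faithful since $(c,d)\succeq(c_0,d_0)$. Put
$$\xi=\phi^sy\psi^{s'},\qquad\rho=|\xi^*|^q/\|\xi\|^q,\qquad
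\rho'=|\xi|^q/\|\xi\|^q .$$
For $h\in N_+$ and $t>0$ we have $(e^{th}c,d)\succeq(c,d)$. By
Lemma~\ref{ineq} i), \eqref{max} and the differentiability of the norm of
$L_{1/s}(N)$,
$$e^{t\tr(h\rho)}\le\frac{\|e^{th}\xi\|}{\|\xi\|}\le\|e^{th}\phi^s\|^K
=1+tK\tr(h\phi)+o(t).$$
Thus $E\rho\le K\phi$, and symmetrically $E\rho'\le K\psi$.

If $s=0$, keep $c=1$ throughout the argument, and at the end put
$\phi=(E\rho+(K-1)D)/K$. Proceed likewise if $s'=0$. In all cases
$\|\xi\|\le[y]_{s,s'}$. If $\xi=v|\xi|$ is the polar decomposition, then
$m=\|\xi\|\,v\rho'^{\,1/q-r-r'}$ has the required properties.
\end{proof}

We draw two factorization results from this lemma. The first says that an
infimum and a supremum on the same side cancel each other. For symmetric
quasi-norms on matrices, it corresponds to the relational consistency
proved in \cite{kfr}.

\begin{lem}\label{cancel}
Let $s,s'\in[0,1/2]$ and $\ga,\ga'\ge0$, and let $y$ have degree $w\ge0$.
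Then
$$\|D^\ga yD^{\ga'}\|_{s-\ga,\,s'-\ga'}=
\inf\big\{\|D^\ga a\|\,[a^{-1}yb^{-1}]_{s,s'}\,\|bD^{\ga'}\|\big\},$$
where $a$ and $b$ run over the invertible elements of $N$.
\end{lem}

\begin{proof}
Put $\al=s-\ga$ and $\ka=\min(s,\ga)$, so that $s=\al_++\ka$ and
$\ga=\al_-+\ka$. Define $\be$ and $\ka'$ similarly on the right. By polar
decomposition, $D^\ga a=a_1a_2$ with factors in the $L_p$-spaces of $N$, of
degrees $\al_-$ and $\ka$, whose quasi-norms multiply to $\|D^\ga a\|$.
Likewise $bD^{\ga'}=b_2b_1$. Since
$[a_2y'b_2]_{\al_+,\be_+}\le\|a_2\|\,[y']_{s,s'}\|b_2\|$ for
$y'=a^{-1}yb^{-1}$, the left side is at most the right side.

Conversely, let $D^\ga yD^{\ga'}=a_1y_1b_1$, where $a_1\in L_{1/\al_-}(N)$
and $b_1\in L_{1/\be_-}(N)$, and where $\|a_1\|$, $\|b_1\|$ and
$[y_1]_{\al_+,\be_+}$ are all less than $1$. Apply (c) to $a_1$ and
$D^{\al_-}$. We get an injective $\hat a_1$ with $\|\hat a_1\|<1$,
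$a_1=\hat a_1k$ and $D^{\al_-}=\hat a_1g_1$. Do the same on the right, and
put $h=g_1D^\ka$ and $h'=D^{\ka'}g_1'$. Cancelling $\hat a_1$ and $\hat b_1$
gives $hyh'=ky_1k'$, so $[hyh']_{\al_+,\be_+}<1$.

Apply Lemma~\ref{schur} to $hyh'$, with the parameters $\al_+,\be_+$ and
with $(r,r')=(s,s')$. For $c_1,d_1\in N$, Lemma~\ref{ineq} ii) gives
$$\|c_1\phi^{\al_+}hyh'\psi^{\be_+}d_1\|\le\|c_1\rho^s\|\,\|\rho'^{\,s'}d_1\|
\le K\|c_1\phi^s\|\,\|\psi^{s'}d_1\| .$$
By density, for all $c\in L_{1/\al_+}(N)$ and $d\in L_{1/\be_+}(N)$,
\begin{equation}\label{dom}
\|c\,hyh'd\|\le K\|c\phi^\ka\|\,\|\psi^{\ka'}d\| .
\end{equation}
Now apply (c) to $\phi^\ka$ and $h$. We get $\hat a_2\ge0$ with
$\hat a_2^2\ge\phi^{2\ka}$, $\|\hat a_2\|\le K$ and $h=\hat a_2g$. Similarly
$h'=g'\hat b_2$. Then \eqref{dom} yields
$$\|(c\hat a_2)\,gyg'\,(\hat b_2d)\|\le K\|c\hat a_2\|\,\|\hat b_2d\| .$$
The elements $c\hat a_2$ are dense in $L_{1/s}(N)$. This follows from (a) if
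$\ka>0$, and from the invertibility of $\hat a_2$ if $\ka=0$. The same holds
on the right, so $[gyg']_{s,s'}\le K$.

Finally, take $a=(|g|+\delta)^{-1}$ and $b=(|g'^*|+\delta)^{-1}$. Since
$D^\ga=\hat a_1\hat a_2g$, fact (d) gives $\|D^\ga a\|\le K$. Similarly
$\|bD^{\ga'}\|\le K$, and
$\lim_{\delta\to0}[a^{-1}yb^{-1}]_{s,s'}\le K$. It remains to let $K\to1$.
\end{proof}

\begin{lem}\label{factor}
Let $s_j,s_j'\in[0,1/2]$, and let $y$ have degree $w\ge0$, with
$[y]_{s,s'}<1$. Then $y=U(\theta)\,m\,V(\theta)$, where $\|m\|<1$ and
$U,V\in\F(M)$ satisfy
$$[U(z)]_{s_j,0}\le1,\qquad[V(z)]_{0,s_j'}\le1\qquad(z\in\partial_j).$$
\end{lem}

\begin{proof}
Lemma~\ref{schur} gives $\phi^sy\psi^{s'}=\rho^sm_0\rho'^{\,s'}$ with
$\|m_0\|\le[y]_{s,s'}$. Let $\xi=(\rho^{2s}+\e^2\phi^{2s})^{1/2}$. As in
(c), write $\rho^s=\xi k$ and $\phi^s=\xi g$, and do the same on the right.
Cancellation gives $gyg'=km_0k'$. By (d) there are invertible $v,v'\in M$
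such that $\|gv\|\le1$, $\|v'g'\|\le1$ and
$$y=vmv',\qquad\|m\|\le[y]_{s,s'}+\e .$$
Cancelling $\xi$ in $\xi^2=\rho^{2s}+\e^2\phi^{2s}$ gives
$\xi=\rho^sk^*+\e^2\phi^sg^*$. Since $\phi^sv=\xi gv$, it follows that
$$\phi^s(v-v_1)=\rho^s(k^*gv),\qquad v_1=\e^2g^*gv,\quad\|v_1\|\le\e .$$
Let $f$ be the function given by Lemma~\ref{smooth} for $v-v_1$. If
$c\in N$, then $\phi^{-it}c\phi^{it}\in N$, so Lemma~\ref{ineq} ii) gives
$\|c\phi^{it}\rho^{s_j}\|\le K\|c\phi^{s_j}\|$. By (a), the function
$U=f+v_1$ therefore satisfies $U(\theta)=v$ and
$[U(z)]_{s_j,0}\le(1+\e)K+2\e$ on $\partial_j$. Construct $V$
symmetrically. Then take $K-1$ and $\e$ small and rescale the three factors.
\end{proof}

The last ingredient is the operator-valued Szeg\H o theorem, in the form
recalled in \cite[\S2]{pis-proj}.

\begin{thm}[Devinatz \cite{dev}]\label{szego}
Let $P$ be a von Neumann algebra with separable predual, and let
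$A:\partial S\to P$ be a bounded measurable function with bounded inverse.
There are invertible elements $\Phi,\Psi$ of $H^\infty(P)$ such that
$\Phi\Phi^*=AA^*$ and $\Psi^*\Psi=A^*A$ almost everywhere on $\partial S$.
\end{thm}

\noindent{\em Proof of Theorems \ref{gen} and \ref{main}.}
There are four steps. The first proves $\|x\|_\om\le\|x\|_{[\theta]}$, using
Theorem~\ref{szego} as in \cite{pis-proj,xu,jp}. The second proves the
converse under an assumption on ordinary $L_p$-spaces, which the third
removes. The fourth specializes to rows and columns.

Write $\om_j=(\al_j,\be_j,\la_j,\la_j')$ and
$$s_j=(\al_j)_+,\qquad\ga_j=(\al_j)_-,\qquad\eta_j=\la_j-\ga_j .$$
Define $s_j',\ga_j',\eta_j'$ in the same way from $\be_j,\la_j'$. Then
$\om=(s-\ga,\,s'-\ga',\,\ga+\eta,\,\ga'+\eta')$. Note that $s$ and $\ga$ may
both be positive. By Lemma~\ref{cancel},
\begin{equation}\label{formula}
\|x\|_\om=\inf_{a,b}\ \|D^\ga a\|\,
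[a^{-1}D^\eta xD^{\eta'}b^{-1}]_{s,s'}\,\|bD^{\ga'}\| ,
\end{equation}
and the same formula holds at $\om_0$ and $\om_1$.

\step{Step 1: The inequality $\|x\|_\om\le\|x\|_{[\theta]}$.}
Let $f\in\F(M)$ vanish at infinity and satisfy $\|f(z)\|_{\om_j}<1$ on
$\partial_j$. By \eqref{formula} at $\om_j$ and compactness, there are Borel
functions $a,b$ on $\partial S$, taking finitely many invertible values in
$N$, such that on $\partial_j$
$$\|D^{\ga_j}a(z)\|=\|b(z)D^{\ga_j'}\|=1,\qquad
[a(z)^{-1}D^{\eta_j}f(z)D^{\eta_j'}b(z)^{-1}]_{s_j,s_j'}<1 .$$
Put
$$A(z)=\s_{\Im\eta(z)}(a(z)),\quad B(z)=\s_{-\Im\eta'(z)}(b(z)),\quad
y(z)=D^{\eta(z)}f(z)D^{\eta'(z)} .$$
By modular invariance, on $\partial_j$ we have
\begin{equation}\label{bdry}
\|D^{\ga(z)}A(z)\|=\|B(z)D^{\ga'(z)}\|=1,\qquad
[A(z)^{-1}y(z)B(z)^{-1}]_{s_j,s_j'}<1 .
\end{equation}
The values of $A$ and $B$ lie in a countably generated subalgebra of $N$,
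which has separable predual. Theorem~\ref{szego} gives invertible
$\Phi,\Psi\in H^\infty(N)$ with $\Phi\Phi^*=AA^*$ and $\Psi^*\Psi=B^*B$.
Then $A^{-1}\Phi$ and $\Psi B^{-1}$ are unitaries of $N$ almost everywhere,
so \eqref{bdry} also holds for $\Phi$ and $\Psi$.

Lemma~\ref{three} now gives $\|D^\ga\Phi(\theta)\|\le1$ and
$\|\Psi(\theta)D^{\ga'}\|\le1$. For densities $\phi,\psi\in L_1(N)$, apply
the same lemma to
$$\phi^{s(z)}\Phi(z)^{-1}y(z)\Psi(z)^{-1}\psi^{s'(z)} .$$
Taking the supremum over $\phi$ and $\psi$, we obtain
$[\Phi(\theta)^{-1}y(\theta)\Psi(\theta)^{-1}]_{s,s'}\le1$. Hence
$\|f(\theta)\|_\om\le1$ by \eqref{formula}.

\step{Step 2: The converse inequality, under an assumption.}
Call a family $(\nu_j,\nu_j')_{j=0,1}$ of nonnegative numbers \emph{good} if
the following holds for every $(M,\varphi)$: whenever $x\in M$ and
$\|D^\nu xD^{\nu'}\|<1$, there is $f\in\F(M)$ with $f(\theta)=x$ and
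$\|D^{\nu_j}f(z)D^{\nu_j'}\|\le1$ on $\partial_j$. In this step we assume
that $(\eta_j,\eta_j')$, $(\ga_j,0)$ and $(0,\ga_j')$ are good.

Let $\|x\|_\om<1$. By \eqref{formula}, Lemma~\ref{factor} and the assumption
applied in $N$, we can write
$$D^\eta xD^{\eta'}=A(\theta)U(\theta)\,m\,V(\theta)B(\theta).$$
Here $m$ has degree $w=\eta+\eta'$ and $\|m\|<1$, and $U,V$ are as in
Lemma~\ref{factor}. The functions $A,B\in\F(N)$ vanish at infinity and
satisfy
$$\sup_{\partial_j}\|D^{\ga_j}A(z)\|<1,\qquad
\sup_{\partial_j}\|B(z)D^{\ga_j'}\|<1 .$$
We shall use the following consequence of modular invariance. If
$z\in\partial_j$, $x'\in M$ and $D^{\eta(z)}x'D^{\eta'(z)}=aYb$ with
$a,b\in N$, then
\begin{equation}\label{est}
\|x'\|_{\om_j}\le\|D^{\ga_j}a\|\,[Y]_{s_j,s_j'}\,\|bD^{\ga_j'}\| .
\end{equation}
Also, by H\"older's inequality,
$[U'm'V']_{s_j,s_j'}\le[U']_{s_j,0}\,\|m'\|\,[V']_{0,s_j'}$ for
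$U',V'\in M$.

If $w=0$, then all $\eta_j,\eta_j'$ vanish and $m\in M$. The function
$AUmVB$ shows that $\|x\|_{[\theta]}\le1$.

Let $w>0$. Choose $m_0\in M$ such that $D^\eta m_0D^{\eta'}$ is close to $m$
and has quasi-norm less than $1$. By assumption there is $W\in\F(M)$ with
$W(\theta)=m_0$ and $\|D^{\eta_j}W(z)D^{\eta_j'}\|\le1$ on $\partial_j$. For
large $l$, the pointwise averages $A^{(l)},U^{(l)},V^{(l)},B^{(l)}$ obey the
same boundary bounds as $A,U,V,B$. For $U$ and $V$, and for $A$ or $B$ when
the exponent $\ga_j$ or $\ga_j'$ is zero, this holds by convexity and
modular invariance. In the other cases it holds by uniform convergence on
compact sets. By \eqref{twist}, the function
$$f_1(z)=\s_{i\eta(z)}\big(A^{(l)}(z)U^{(l)}(z)\big)\,W(z)\,
\s_{-i\eta'(z)}\big(V^{(l)}(z)B^{(l)}(z)\big)$$
belongs to $\F(M)$, and
$$D^{\eta(z)}f_1(z)D^{\eta'(z)}=A^{(l)}(z)U^{(l)}(z)\,
D^{\eta(z)}W(z)D^{\eta'(z)}\,V^{(l)}(z)B^{(l)}(z).$$
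Hence $\|f_1(z)\|_{\om_j}\le1$ on $\partial_j$ by \eqref{est}.

Given $\e>0$, fact (b) allows us to choose $m_0$, and then $l$, so that
$\|D^\eta(x-f_1(\theta))D^{\eta'}\|<\e$. A second use of the assumption
gives $f_2\in\F(M)$ with $f_2(\theta)=x-f_1(\theta)$ and
$$\|f_2(z)\|_{\om_j}\le\|D^{\eta_j}f_2(z)D^{\eta_j'}\|\le\e,\qquad
z\in\partial_j .$$
The function $f_1+f_2$ takes the value $x$ at $\theta$. Letting $\e\to0$ in
the $r$-triangle inequality, we get $\|x\|_{[\theta]}\le1$.

\step{Step 3: Every family is good.}
If $\ga_j,\ga_j'\in[0,1/2]$, then $(\ga_j,0)$ and $(0,\ga_j')$ are good, by
Lemma~\ref{smooth} and its adjoint form. Suppose that $(\eta_j,\eta_j')$ is
good. Apply Step 2 with $N=M$ and
$$\om_j=(-\ga_j,\,-\ga_j',\,\eta_j+\ga_j,\,\eta_j'+\ga_j').$$
When $N=M$ and $\al,\be\le0$, H\"older's inequality and polar decomposition
give $\|x\|_\om=\|D^\la xD^{\la'}\|$. Hence
$(\eta_j+\ga_j,\eta_j'+\ga_j')$ is good. Starting from the zero family, we
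reach any family in finitely many such moves. So Step 2 applies to all
$\om_0,\om_1\in\Omega$, and Theorem~\ref{gen} is proved.

\step{Step 4: Rows and columns.}
Consider the diagonal inclusion $M\subset\ell_\infty^n(M)$, with the
expectation $E(x)=\frac1n\sum x_k$. For $x\in L_p(M)^n$ and $0<p\le\infty$,
\begin{equation}\label{cr}
\sqrt n\,\|x\|_{0,\frac12-\frac1p}=\|x\|_{C^n_p[L_p(M)]},\qquad
\sqrt n\,\|x\|_{\frac12-\frac1p,0}=\|x\|_{R^n_p[L_p(M)]}.
\end{equation}
For $p\ge2$ this is duality in $L_{p/2}(M)$. For $p<2$, one inequality is
H\"older's. For the other, write $x_k=u_kX$, where
$X=(\sum x_k^*x_k)^{1/2}$ and $\sum u_k^*u_k\le1$, and use the factorization
$x_k=(u_kX^{p/2})X^{1-p/2}$. Now take
$$\om_0=\big(0,\tfrac12-\tfrac1{p_0},0,\tfrac1{p_0}\big),\qquad
\om_1=\big(\tfrac12-\tfrac1{p_1},0,\tfrac1{p_1},0\big).$$
Both points lie in $\Omega$. At $\om$ we have $|\al|=1/u$ and $|\be|=1/v$,
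and by \eqref{cr} $\sqrt n\,\|\;\|_{\al,\be}$ is the expression in i)--iv).
It is equivalent to the usual quasi-norm of $L_p(M)^n$, since it agrees with
$\|\;\|_p$ on each coordinate and the coordinate projections are
contractive. Theorem~\ref{gen} thus gives the desired formula on $M^n$, for
the embeddings $x\mapsto D^{\la_j}xD^{\la_j'}$.

It remains to pass to the symmetric embeddings. There is nothing to do if
$p=\infty$, so let $p<\infty$, and put $\delta_j=\la_j-1/(2p_j)$. Let
$x\in M^n$ be entire for $\s$, and let $\tilde x=\s_{-i\delta}(x)$. Then
$D^\la xD^{\la'}=D^{1/2p}\tilde xD^{1/2p}$. If $f\in\F(\ell_\infty^n(M))$
vanishes at infinity and $f(\theta)=x$, set
$$f_l=f^{(l)}+x-x^{(l)},\qquad\tilde f_l(z)=\s_{-i\delta(z)}(f_l(z)).$$
Then $\tilde f_l(\theta)=\tilde x$. By modular invariance, the boundary
quasi-norms of $\tilde f_l$ for the symmetric embeddings equal those of
$f_l$ for the former ones. As $l\to\infty$, their suprema have upper limit
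at most the corresponding suprema for $f$. Indeed $x^{(l)}\to x$ in norm,
and averaging is contractive if $p_j=\infty$ and converges uniformly
otherwise. The argument is reversible, so the formula holds for entire
elements with the symmetric embeddings too.

These elements are dense in $L_p(M)^n$. They are also dense in the
interpolation space, because $M^n$ is dense in the intersection of the
couple, $\|x\|_{[\theta]}\le\|x\|_0^{1-\theta}\|x\|_1^\theta$, and one of
the $p_j$ is finite. This proves Theorem~\ref{main} in the presence of a
faithful state.

Finally, let $M$ be arbitrary and $p_0=p_1=p$. For $p\ge1$ the result is
\cite[Theorem 1]{xu}. For $p<1$, choose a $\s$-finite projection $e$ with
$x_k=ex_ke$ for all $k$. Compression by $e$ is contractive on rows and
columns, so the interpolation quasi-norm of $x$ can be computed in $eMe$. By
(c), the same is true of the infimum in i): replace $a$ by
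$(eaa^*e)^{1/2}$ and $b$ by $(eb^*be)^{1/2}$.\hfill$\Box$

\medskip\noindent{\em Proof of Proposition \ref{sharp}.}
Passing to unnormalized Schatten quasi-norms multiplies $\|\;\|_\om$ by $n$
raised to a linear function of $\om$. This does not affect the assertion, so
we use these quasi-norms. Put $\bar\al=\min(\al,1/2)$. For
$y\in\mathbb M_n\otimes\mathbb M_n$, let $T(y)\in\mathbb M_n$ be the matrix
of the vector $y(e_1\otimes e_1)$. Then $T(cy)=cT(y)$ for $c\in N$, and
$\|T(y)\|_2\le\|y\|_q$ for every $q$.

Let $y=ay_1b$ as in the definition of $\|y\|_\om$, and put $d=be_{11}\in N$.
Since $d$ has rank at most one, all its Schatten quasi-norms are at most
$\|b\|_{1/\be_-}$. We have $T(y)=aT(y_1d)$ and
$$\|cT(y_1d)\|_2\le\|c\|_{1/\al_+}\,[y_1]_{\al_+,\be_+}\,\|b\|_{1/\be_-},
\qquad c\in N .$$
Take the supremum over $c$ and apply H\"older's inequality. This gives
$\|T(y)\|_r\le\|y\|_\om$, where $1/r=1/2-\bar\al$. By the
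arithmetic-geometric mean inequality,
\begin{equation}\label{det}
|\det T(y)|^{1/n}\le n^{\bar\al-1/2}\|y\|_\om .
\end{equation}

Let $x$ be the rank one operator that sends $e_1\otimes e_1$ to
$\sum_ie_i\otimes e_i$ and vanishes on its orthogonal complement. Then
$T(x)=1$. The factorization $x=1\cdot x\cdot e_{11}$, together with
$\|cxd\|_q\le\|c\|_2\|d\|_\infty$, gives $\|x\|_\om\le n^{1/2-\bar\al}$. On
the other hand, if $f(\theta)=x$, apply the three lines theorem to
$\det T(f(z))$ and use \eqref{det} at $\om_0$ and $\om_1$. This gives
$$\|x\|_{[\theta]}\ge n^{1/2-(1-\theta)\al_0-\theta/2}.$$
So we may take $c=\bar\al-(1-\theta)\al_0-\theta/2$, which is positive
because $\al_0<1/2<\al_1$. The statement for $\be$ follows by taking
adjoints.\hfill$\Box$

\medskip

Corollary~\ref{sym} is the case $\al_j=\be_j$, $\la_j=\la_j'$ of
Theorem~\ref{gen} and Proposition~\ref{sharp}.

\end{document}
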